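# The Cabling Conjecture for knots of bridge number at most eight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a reducible Dehn surgery violating the Cabling Conjecture has a lens space summand of some order $\ell\ge 2$ such that the knot has bridge number at least $4\ell+1$. Hence the conjecture holds for all knots of bridge number at most $8$. It was previously known for bridge number at most $5$.

## 1. Introduction

The Cabling Conjecture of González-Acuña and Short [GS] asserts that if $r$-surgery on a nontrivial knot $K\subset S^3$ is reducible, then $K$ is a cable knot and $r$ is the slope of the cabling annulus. Torus knots count as cables. We call a pair $(K,r)$ violating this statement a *counterexample*, and write $b(K)$ for the bridge number.

Hoffman [H1] proved the conjecture for $b(K)\le 4$, and Grove [Gro] proved it for $b(K)\le5$. To my knowledge, Grove's is the best previous result in terms of bridge number alone. Results under other hypotheses include [S], [Gre], [BCJTT] and [D].

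Gordon and Luecke [GL2] showed that a reducible surgery has a lens space summand. Let $\ell$ be the order of the fundamental group of the summand that their argument produces. For a counterexample, Zufelt's work [Z] gives $b(K)\ge 2\ell$, and Grove's proof improves this to $b(K)\ge 2\ell+2$. We double the coefficient.

**Theorem A.** *If $(K,r)$ is a counterexample, then $S^3_r(K)$ has a lens space summand whose fundamental group has order $\ell\geq 2$, where*
$$b(K)\ \ge\ 4\ell+1 .$$

**Corollary B.**

1. *The Cabling Conjecture holds for all knots with $b(K)\le 8$.*
2. *If $(K,r)$ is a counterexample with $b(K)\le 12$, then $S^3_r(K)$ has an $\mathbb{RP}^3$ summand. In particular, for odd slopes the conjecture holds whenever $b(K)\le 12$.*

The corollary follows because $\ell\ge2$ gives $b(K)\ge 9$, and $\ell\ge3$ gives $b(K)\ge13$. We do not settle the conjecture in general.

Like Hoffman and Grove, we follow the induction of [GL2]. It passes an unrepresented type to smaller and smaller discs in a sphere $\widehat Q\subset S^3$ until it finds a great web. The weakest case of Grove's estimate occurs when the inherited types are trivial.

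The main new ingredient is the counting statement in Proposition 5.2. It shows that a trivial inherited type forces a second set of vertices, of the opposite sign and at least as large as the web. We combine this with the connectedness of the intersection graph (Lemma 2.1) and an argument with pairs of spanning trees (Section 7).

Section 4 and Lemma 5.1 reformulate parts of [GL2], following the outline in [Gro]. We prove them in full because the count depends on the explicit form of the inherited type.

## 2. The graphs of intersection

Fix a counterexample $(K,r)$, and let $M$ be the exterior of $K$. The conjecture holds for torus knots [M] and satellite knots [S], so $K$ is hyperbolic. The slope $r$ is an integer [GL1] and is nonzero [Ga].

Choose an essential sphere $\widehat P\subset S^3_r(K)$ meeting the surgery solid torus in the least possible number $p$ of meridian discs. It is separating, and $P=\widehat P\cap M$ is incompressible and boundary-incompressible. Since $K$ is hyperbolic, $p$ is an even number with $p\geq 4$.

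### The sphere $\widehat Q$

Let $\widehat Q\subset S^3$ be a sphere meeting $K$ transversely in $q>0$ points, and put $Q=\widehat Q\cap M$. Call $\widehat Q$ *admissible* if:

- $Q$ is transverse to $P$;
- each component of $\partial Q$ meets each component of $\partial P$ once;
- no arc of $P\cap Q$ is boundary-parallel in $P$.

Since $P$ is essential, no arc is then boundary-parallel in $Q$ either.

Gabai's thin position argument gives an admissible sphere with $q\le 2b(K)$; see [Ga] and [Gro, §2]. Choose an admissible sphere minimizing $q$ and, subject to that, the number of circles in $P\cap Q$. Then
$$q\le 2b(K).\tag{1}$$

The arcs of $P\cap Q$ are the edges of graphs $G_P\subset\widehat P$ and $G_Q\subset\widehat Q$, whose vertices are the meridian discs. Neither graph has a trivial loop.

**Lemma 2.1.** *The graph $G_Q$ is connected, and $P\cap Q$ contains no circles.*

*Proof.* Let $M'$ and $Q'$ be obtained by cutting $M$ and $Q$ along $P$.

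Suppose that $Q'$ has a compressing disc $D$ in $M'$. Each of the two discs bounded by $\partial D$ in $\widehat Q$ contains a vertex or a circle of $P\cap Q$. Take one that contains a vertex and cap it off with $D$. The result is an admissible sphere contradicting our choice. So the components of $Q'$ are $\pi_1$-injective in $M'$, and hence in $M$.

Suppose that some component of $Q'$ is not a disc. It then contains a simple closed curve $\gamma$ that is disjoint from $P$ and essential in $M$. As $\gamma\subset\widehat Q$, its exterior in $S^3$ is a solid torus $W$. The knot $K$ does not lie in a ball in $W$, since otherwise $\gamma$ would bound a disc in $M$.

Surgery on $K$ in $W$ gives a manifold containing $\widehat P$ as an essential sphere. By Scharlemann's theorem [S], a knot in a solid torus that lies in no ball and has a reducible surgery is cabled. This contradicts the hyperbolicity of $K$.

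So all components of $Q'$ are discs, which gives both assertions. ∎

### Notation

Let $\mathcal V=K\cap\widehat Q$ be the vertex set of $G_Q$. Let $u_1,\dots,u_p$ be the vertices of $G_P$, numbered in order along $\partial M$. Ends of edges correspond bijectively to pairs $(x,a)\in\mathbb Z/p\times\mathcal V$. In $G_Q$, the end $(x,a)$ lies at $a$ and has *label* $x$. In $G_P$, it lies on $\partial u_x$.

Orient $K$, and identify each $\partial u_x$ with $K$ so that $(x,a)$ corresponds to $a$. Give $u_x$ the sign $\varepsilon(x)=\pm$ according as this orientation is anticlockwise or clockwise in $\widehat P$. Give $a\in\mathcal V$ its intersection sign $\varepsilon(a)$. In both graphs, consecutive vertices have opposite signs.

The *character* of $(x,a)$ is $\varepsilon(x)\varepsilon(a)$. The *parity rule* says that the two ends of an edge have opposite characters.

An edge is *mixed* if it joins vertices of opposite signs in $G_Q$. Equivalently, it joins vertices of the same sign in $G_P$.

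A set $U\subset\mathcal V$ is *uniform* if its vertices all have the same sign. An edge *leaves $U$ at $x$* if exactly one of its ends lies in $U$ and that end has label $x$. Let $\delta(U)$ be the number of edges leaving $U$.

An *$x$-cycle* is a cycle in $G_Q$ with uniform vertex set that can be oriented so that every edge has label $x$ at its initial end. It is *great* if it bounds a disc containing no vertex of the opposite sign. It is a *Scharlemann cycle* if it bounds a face of $G_Q$.

### Quoted results

The following hold for any admissible sphere chosen as above.

- **(F1)** The graph $G_Q$ contains a Scharlemann cycle [GL2]. All its Scharlemann cycles have the same pair of labels and the same length $\ell\ge2$ ([GL3], [H1, Lemma 2.1.2]). The manifold $S^3_r(K)$ has a lens space summand of order $\ell$ [Go, Theorem 4.1].
- **(F2)** Every great $x$-cycle in $G_Q$ is a Scharlemann cycle (Hoffman [H1, Lemma 3.0.3], [H2]).
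- **(F3)** The graph $G_P$ does not represent all types (Gordon–Luecke [GL2] and Parry [P]; see [Go, Theorem 4.3]). In the terminology of Section 4, there is an unrepresented $\mathcal V$-type.

We number the labels so that Scharlemann cycles have labels $1,2$. The other labels, and the corresponding vertices of $G_P$, are *regular*. In $G_P$, the edges of a Scharlemann cycle join $u_1$ to $u_2$.

By (1) and (F1), Theorem A follows from the next statement.

**Theorem 2.2.** $q>8\ell$.

## 3. Great webs

A cycle $\Sigma$ in $G_Q$ is *dividing* if its vertex set is uniform and each of its two complementary open discs contains a vertex of the opposite sign. The set of vertices in either disc is a *side* of $\Sigma$.

We use two immediate facts about a side $L$ of $\Sigma$. Every edge leaving $L$ ends on $\Sigma$. A dividing cycle with all its vertices in $L$ has a side properly contained in $L$.

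**Lemma 3.1.** *Let $U$ be a nonempty uniform set containing no dividing cycle. For every regular $x$, some edge leaves $U$ at $x$. In particular, $\delta(U)\ge p-2$.*

*Proof.* By the parity rule, an edge with both ends in $U$ has two different labels. If no edge leaves $U$ at $x$, then repeatedly following the edge with label $x$ produces an $x$-cycle in $U$. It is not dividing, so it is great. By (F2), $x\in\{1,2\}$. ∎

A *great web* is a nonempty uniform set $V$ that contains no dividing cycle and has $\delta(V)=p-2$. By Lemma 3.1:
$$\text{exactly one edge leaves a great web at each regular label, and none leaves at $1$ or $2$.}\tag{2}$$

**Lemma 3.2.** *All vertices outside a great web $V$ lie in one face of the subgraph spanned by $V$.*

*Proof.* A cycle in $V$ bounds a disc containing only vertices of the sign of $V$. Let $U$ be the set of vertices in this disc that are not in $V$. Then $U$ contains no dividing cycle, and all edges leaving $U$ end in $V$.

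If $U\neq\emptyset$, then $\delta(U)\geq p-2=\delta(V)$, so no edge leaves $U\cup V$. This contradicts Lemma 2.1. Thus no cycle in $V$ separates two vertices outside $V$. ∎

The next lemma is due to Zufelt [Z, Proposition 3.1 and Corollary 3.2]. We include a proof because our $\widehat Q$ need not be a level sphere of a thin presentation.

**Lemma 3.3.** *Every great web $V$ has at least $2\ell$ vertices.*

*Proof.* Put $k=|V|$. By (2) and (F2), $V$ contains a Scharlemann cycle $\sigma$.

*The number $\ell$ divides $k$.* In $G_P$, the edges of $\sigma$, together with $u_1$ and $u_2$, cut $\widehat P$ into $\ell$ discs $\Delta$. The vertices of $\sigma$ cut $K$ into $\ell$ arcs. For $i=1,2$, the disc $\Delta$ meets $\partial u_i$ in one of these arcs. Let $n_i(\Delta)\le k-2$ be the number of points of $V$ in the interior of that arc.

Edges with both ends in $V$ join vertices of opposite signs in $G_P$, and each regular vertex meets $k-1$ of them. Counting those inside $\Delta$ gives $n_1(\Delta)\equiv n_2(\Delta)\pmod{k-1}$. Hence $n_1(\Delta)=n_2(\Delta)$.

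The edges of $\sigma$, read from $u_1$ to $u_2$, permute the vertices of $\sigma$ by an $\ell$-cycle. By planarity, this permutation preserves their cyclic order on $K$. It therefore permutes the $\ell$ arcs transitively. So all the arcs contain equally many points of $V$, and $\ell\mid k$.

It remains to exclude $k=\ell$. Assume that $k=\ell$, and put $n=p/2$.

*There are $n$ parallel edges.* Starting at an edge of $\sigma$ and moving away from its face across bigons gives a family of parallel edges. The $j$-th edge has labels $j+1$ and $2-j$. We claim that some family has at least $n$ edges. Suppose not. Then the label $n+1$ occurs in no family.

Call an edge a *chord* if it has both ends in $V$ and is not on $\sigma$. By Lemma 3.2, a chord cuts off, outside the face of $\sigma$, a disc containing no vertex outside $V$. If the chord belongs to no family, the boundary of this disc contains a vertex of $\sigma$ other than the ends of the chord.

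By (2), some chord has label $n+1$. Choose one whose disc is minimal. The edge with label $n+1$ at an intermediate vertex is then a chord with a smaller disc, a contradiction.

So there are parallel edges $e_1,\dots,e_n$, where $e_j$ has labels $j+1$ and $2-j$. In $G_P$ they match the $p$ vertices in pairs.

*A genus one Seifert surface.* Let $d_j\subset\widehat P$ be a disc neighbourhood of $e_j$ and its two vertices, and put $m=\partial d_1$. Attach to the pair of pants $d_1\cap P$ the annulus in $\partial M$ between $\partial u_1$ and $\partial u_2$. This gives a genus one Seifert surface $F\subset S^3$ for $m$.

Let $E$ be the complement in $M$ of a regular neighbourhood of the union of $\partial M$ and the bigons between the $e_j$. The strip of bigons collapses onto $\partial M\cup e_1$, and the annulus in $F$ is longitudinal on $\partial M$. Hence $E$ is the exterior of $F\times I$ in $S^3$, with $m$ corresponding to $\partial F\times\{\frac12\}$.

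Let $E[m]$ be $E$ with a 2-handle attached along $m$. Then $E[m]$ is the $0$-surgery $S^3_0(m)$ cut along the capped-off surface $\widehat F$.

In $S^3_r(K)$, the complement of $E$ is a handlebody meeting $\widehat P$ in $d_1,\dots,d_n$. These discs are parallel: the region between $d_j$ and $d_{j+1}$ is a ball, made of two segments of the surgery solid torus joined by a thickened bigon. Thus $E[m]$ embeds in $S^3_r(K)$ with image containing $\widehat P$.

So $\widehat P$ bounds no ball in $E[m]$. It bounds no ball in $S^3_0(m)$ either, because a ball cannot contain the nonseparating surface $\widehat F$. Gabai [Ga] proved that $0$-surgery on a nontrivial knot is irreducible. Therefore $m$ is unknotted.

It follows that $F$ is compressible. Compressing a copy of $F$ in $\partial E$ shows that $m$ bounds a disc in $E\subset M$. But $m$ is essential in $P$, because $p\ge4$. This contradicts the incompressibility of $P$. ∎

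## 4. Types

### Flows and the index formula

Let $G$ be a subgraph of $G_P$ in which every $u_x$ meets an edge. Its *corners* are the arcs into which the ends of its edges cut the circles $\partial u_x$. A *flow* on $G$ is a choice of direction on each corner. Given a flow:

- An end of an edge is a *source* if both adjacent corners point away from it, and a *sink* if both point towards it. Sources and sinks are *switches*.
- A *switch edge* is an edge whose ends are both sources or both sinks.
- A disc face is *directed* if all its corners point the same way around its boundary.

Let $F$ be a disc face of a subgraph of $G$; this subgraph may omit vertices. We view $F$ as a polygon, so its boundary edges are counted with multiplicity. A boundary edge is *emitting* if the flow on $\partial F$ points away from it at both of its ends. Write $N(F)$ for the number of emitting edges, and $s(F)$ for the number of sinks in the interiors of the corners of $F$.

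**Lemma 4.1.** *Suppose that a flow on $G$ has no directed disc face.*

*(a) If $u_x$ has $s_x$ switches, then there are at least $2+\sum_x(s_x/2-1)$ switch edges.*

*(b) Let $F$ be as above. Suppose that no switch edge lies inside $F$, and that every vertex inside $F$ has a switch. Then $N(F)>s(F)$.*

*Proof.* We use Glass's index formula [Go, Lemma 5.3]. For a directed graph in a sphere, give a vertex the index $1-t/2$, where $t$ is the number of changes between incoming and outgoing edges around it. Give a face $f$ the index $\chi(f)-t/2$, where $t$ is the number of changes of direction along its boundary. The indices sum to $2$.

(a) Collapse each edge of $G$ to a point. The corners now form a directed graph. A collapsed switch edge has index $1$, and any other collapsed edge has index at most $0$. The disc $u_x$ is a face of index $1-s_x/2$. The faces of $G$ have index at most $0$. This proves (a).

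(b) Cap off the polygon $F$ by a disc, and collapse all edges of $G$ in it, including its boundary edges. Let $N'$ be the number of boundary edges towards which the flow points at both ends. The collapsed boundary edges have total index $N(F)+N'$.

There are $N'+s(F)$ points of the boundary circle at which the flow converges, and equally many at which it diverges. So the cap has index $1-N'-s(F)$. All other indices are at most $0$. Hence $2\le N(F)+1-s(F)$. ∎

### Unrepresented types

Let $S\subset\mathcal V$ be nonempty. The *$S$-intervals* are the arcs into which $S$ cuts $K$. An *$S$-type* assigns to each $S$-interval a direction, either *forward* or *backward* along $K$.

The sources and sinks of a type are points of $S$, and they alternate along $K$. The type is *trivial* if there are none.

Let $G_P(S)$ consist of all vertices of $G_P$ and all edges having an end $(x,a)$ with $a\in S$. An $S$-type induces a flow on $G_P(S)$. The type is *unrepresented* if this flow has no directed disc face. Reversing all directions preserves this property. For a trivial type, a disc face is directed exactly when all its corners lie on vertices of one sign.

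**Lemma 4.2.** *If $A$ and $C$ are the sets of sinks and sources of a nontrivial unrepresented type, then $\delta(A)+\delta(C)\le 2p-4$.*

*Proof.* Put $k=|A|=|C|$. The switch edges are the edges with both ends in $A$ or both ends in $C$. There are $kp-\frac12(\delta(A)+\delta(C))$ of them. By Lemma 4.1(a), this number is at least $2+p(k-1)$. ∎

**Lemma 4.3 (derivative).** *Let $\tau$ be an unrepresented $S$-type. Let $S'\subset S$ be a nonempty set containing all sinks of $\tau$. Suppose that every edge leaving $S'$ has its $S'$-end at a sink. Fix a sign $\theta$, and define an $S'$-type $\tau'$ as follows.*

- *An $S'$-interval with a source of $\tau$ in its interior is directed forward if that source has sign $\theta$, and backward otherwise.*
- *Every other $S'$-interval keeps its direction.*

*Then $\tau'$ is unrepresented.*

*Proof.* An $S'$-interval has no interior sink, and so has at most one interior source. Thus $\tau'$ is well defined.

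Suppose that $F$ is a disc face of $G_P(S')$ that is directed for $\tau'$. Orient $\partial F$ by $\tau'$. We apply Lemma 4.1(b) to $F$ and the flow of $\tau$ on $G_P(S)$.

The corners of $F$ in forward intervals lie on vertices of one sign, and those in backward intervals lie on vertices of the other sign. Hence all sources in the interiors of corners of $F$ have the same character. There are no sinks there. By the parity rule, no switch edge lies inside $F$.

Suppose that a boundary edge $e$ is emitting. On the corner preceding $e$, the types $\tau$ and $\tau'$ disagree near $e$. Now $\tau$ and $\tau'$ agree near the $\tau'$-terminal point of every $S'$-interval. So this corner ends at a point outside $S'$. The other end of $e$ is therefore a sink, and $e$ is not emitting after all.

Thus $N(F)=0$, contrary to Lemma 4.1(b). ∎

### Reductions

Let $\tau$ be a nontrivial unrepresented type. Let $A_1,C_1$ be its sets of sinks and sources, in some order.

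Suppose that $A_i$ and $C_i$ have been defined and are not both uniform. Name them so that $C_i$ is not uniform. Each $A_i$-interval contains exactly one point of $C_i$. Direct the interval according to the sign of that point. This *derived type* is nontrivial. It is unrepresented by Lemma 4.3, applied with $S'=A_i$ after reversing directions if necessary. Let $A_{i+1},C_{i+1}\subset A_i$ be its sets of sinks and sources, in some order.

The sets shrink, so we reach a pair $A_n,C_n$ of uniform sets. We call the sequence a *reduction* of $\tau$, and $(A_n,C_n)$ a *terminal pair*. The names $A_n$ and $C_n$ may be interchanged. By construction,
$$n=1\quad\text{whenever $C_1$ is uniform.}\tag{3}$$
One further application of Lemma 4.3 shows that
$$\text{the trivial $A_n$-type and the trivial $C_n$-type are unrepresented.}\tag{4}$$

A terminal pair is *linked* if both of its members are great webs. Lemmas 3.1 and 4.2 give the following alternative.

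**Lemma 4.4.** *Either a terminal pair is linked, or one of its members contains a dividing cycle.* ∎

## 5. Inherited types and the counting inequality

Fix a type, and let $I$ be a closed arc of $K$ or a corner. A *tail* of $I$ is either a source in its interior or an endpoint at which the flow points into $I$. Every such arc has a tail, and there is a sink between any two of its tails.

**Lemma 5.1.** *Let $\rho$ be an unrepresented $S$-type, let $L\subset S$ be nonempty, and let $\eta$ be a sign. Suppose that:*

- *all sinks outside $L$ have the same sign;*
- *every edge leaving $L$ ends at a source of sign $\eta$.*

*Direct an $L$-interval forward if it has a tail of sign $\eta$, and backward otherwise. The resulting $L$-type is unrepresented.*

*Proof.* Suppose that $F$ is a directed disc face of $G_P(L)$ for the new type. After reversing the sign convention on $G_P$ if necessary, its corners in forward intervals lie on positive vertices, and its corners in backward intervals lie on negative vertices. From now on, tails, switches and emitting edges refer to $\rho$.

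Call a corner on a positive vertex *good* if some tail of it has character $\eta$. Call a corner on a negative vertex *good* if all its tails have character $\eta$.

*All corners of $F$ are good.* A backward interval has no interior source of sign $\eta$, so no edge of $G_P(L)$ ends in its interior. A corner in it is therefore the whole interval. All its tails have sign $-\eta$, and hence character $\eta$.

A corner in a forward interval either is the whole interval or has an endpoint at a source of sign $\eta$. In both cases it has a tail of character $\eta$.

*We may assume that no switch edge lies inside $F$.* Cutting a corner at a sink distributes its tails between the two pieces. Cutting at a source does the same, except that the source becomes a tail of both pieces. So cutting a good corner at a switch always leaves at least one good piece. It leaves two good pieces if the vertex is negative, or if the switch is a source of character $\eta$.

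Let $e$ be a switch edge inside $F$. Its ends lie outside $L$. They lie in different corners, since there are no trivial loops. If they are sources, one has character $\eta$. If they are sinks, they have the same sign in $\mathcal V$, so one lies on a negative vertex of $G_P$.

In both cases, one end of $e$ cuts its corner into two good pieces. Therefore one of the two discs into which $e$ cuts $F$ has only good corners. Replace $F$ by that disc and repeat.

*We have $N(F)\le s(F)$.* Both ends of an emitting edge are tails of the adjacent corners, and one of them has character $-\eta$. That tail lies in a corner on a positive vertex, and this corner also has a tail of character $\eta$. Assign to the edge the first sink encountered along this corner.

This assignment is injective. Indeed, if both ends of a corner are used, a tail of character $\eta$ separates the two assigned sinks.

The inequality $N(F)\le s(F)$ contradicts Lemma 4.1(b). ∎

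For $U\subset\mathcal V$, let $U^\eta$ denote the set of vertices of $U$ of sign $\eta$.

**Proposition 5.2.** *Let $(A_1,C_1),\dots,(A_n,C_n)$ be a reduction of a nontrivial unrepresented $S$-type $\tau$, and let $\eta$ be the sign of $A_n$. Let $L\subset S$ be a side of a dividing cycle in $A_n$. Then there is an unrepresented $L$-type $\tau_L$ such that, if $\tau_L$ is trivial,*
$$|A_1^{\eta}|\ \ge\ |L^{-\eta}|.\tag{5}$$

We call $\tau_L$ the *inherited type*.

*Proof.* We construct sets $S_i\supset L$ and unrepresented $S_i$-types $\rho_i$, for $1\le i\le n$, satisfying
$$A_i\subset \operatorname{Sinks}(\rho_i)\subset A_1,\qquad \operatorname{Sources}(\rho_i)\setminus L\subset C_i.\tag{6}$$
Put $S_1=S$. Let $\rho_1$ be whichever of $\tau$ and its reverse has $A_1$ as its set of sinks.

Given $\rho_i$ with $i<n$, put $S_{i+1}=\operatorname{Sinks}(\rho_i)\cup L$. Edges with an end in $L$ have both ends in $L\cup A_n\subset S_{i+1}$. So every edge leaving $S_{i+1}$ does so at a sink, and Lemma 4.3 applies.

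Let $\lambda$ be the derived $A_i$-type, oriented so that its sinks are $A_{i+1}$ and its sources are $C_{i+1}$. Let $\theta$ be the sign of the points of $C_i$ in its forward intervals. Define $\rho_{i+1}$ by Lemma 4.3 with this $\theta$.

Consider an $S_{i+1}$-interval $I$ on which the flow changes. It contains an interior source $z\notin L$, so $z\in C_i$. Thus $I$ lies in the $A_i$-interval containing $z$, and $\rho_{i+1}$ agrees with $\lambda$ on $I$. Before the change, the flow on $I$ pointed towards both endpoints. It follows that no new sinks are created, and that the points of $A_{i+1}$ remain sinks.

Now let $y\notin L$ be a source of $\rho_{i+1}$. It was a sink of $\rho_i$, so the flow changed on both adjacent intervals. Hence $\rho_{i+1}$ agrees with $\lambda$ on both sides of $y$. So $y$ is a source of $\lambda$, that is, $y\in C_{i+1}$. This proves (6).

Let $\rho$ be the reverse of $\rho_n$. Its sources include $A_n$ and lie in $A_1$. Its sinks outside $L$ lie in the uniform set $C_n$. Lemma 5.1 therefore gives an unrepresented $L$-type $\tau_L$.

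Suppose that $\tau_L$ is trivial. An interval containing a vertex of the dividing cycle is forward. So all $|L|$ intervals are forward, and each has a tail of sign $\eta$.

A source outside $L$ is a tail of one $L$-interval. A source in $L$ is a tail of at most two, and any other point of $L$ is a tail of at most one. Therefore
$$|L|\ \le\ |\operatorname{Sources}(\rho)^\eta|+|L^\eta|\ \le\ |A_1^\eta|+|L^\eta|,$$
which is (5). ∎

## 6. Rooted webs and linked pairs

A great web $V$ is *rooted* if all edges leaving it are mixed and the trivial $V$-type is unrepresented. The trees in the next lemma go back to Hoffman [H1] and Grove [Gro].

**Lemma 6.1.** *In $G_P$, the edges leaving a rooted web $V$ form two trees. One spans the vertices with the sign of $u_1$, and the other spans those with the sign of $u_2$. In particular, some edge leaving $V$ has label $1$ at its end outside $V$.*

*Proof.* Direct each of these edges away from its end in $V$. In $G_P$ they join vertices of the same sign. By (2), each regular vertex has exactly one outgoing edge, while $u_1$ and $u_2$ have none. So it suffices to exclude directed cycles.

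Such cycles are pairwise disjoint and avoid $u_1$ and $u_2$. Since $u_1$ and $u_2$ are joined by an edge, each cycle bounds a disc containing neither. Choose an innermost such disc.

The directed path from any vertex inside this disc reaches its boundary cycle. So the part of $G_P(V)$ in the closed disc is connected, and all its vertices have the same sign. Any face inside it is then a directed disc face for the trivial $V$-type, a contradiction.

The last assertion holds because each tree has $p/2\ge2$ vertices. ∎

**Lemma 6.2.** *Let $L$ be a side of a dividing cycle $\Sigma$ of sign $\eta$. If the trivial $L$-type is unrepresented, then $L$ contains a rooted web of sign $-\eta$.*

*Proof.* Suppose that $G_P(L)$ has $e$ edges, of which $\mu$ are mixed. It has at least $e-p+2$ disc faces. None is directed, so each has at least two boundary edges that are not mixed. Thus $2(e-p+2)\le 2(e-\mu)$, and $\mu\le p-2$.

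Choose a minimal side $L_0\subset L$, belonging to a dividing cycle $\Sigma_0$. Let $V$ be the set of vertices of $L_0$ whose sign is opposite to that of $\Sigma_0$. Then $V$ is nonempty and contains no dividing cycle. All edges leaving $V$ are mixed.

Lemma 3.1 gives $p-2\le\delta(V)\le\mu\le p-2$. So $V$ is a great web, and every mixed edge with an end in $L$ leaves $V$.

A directed disc face for the trivial $V$-type would contain one for the trivial $L$-type. Hence $V$ is rooted.

Suppose that $V$ has sign $\eta$. Every edge leaving $V$ then ends in $L^{-\eta}$. Every edge leaving $L^{-\eta}$ is mixed, and so ends in $V$. Thus no edge leaves $V\cup L^{-\eta}$, contrary to Lemma 2.1. ∎

**Lemma 6.3.** *If a side $L$ has an unrepresented type, then it contains a rooted web or a linked pair.*

*Proof.* Use induction on $|L|$. If the type is trivial, apply Lemma 6.2. Otherwise take a terminal pair. If it is not linked, then by Lemma 4.4 one member contains a dividing cycle. This cycle has a side $L'\subsetneq L$, which has an unrepresented type by Proposition 5.2. ∎

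The next proof uses Grove's "rotation-free" construction [Gro, §5].

**Lemma 6.4.** *If $(A,C)$ is a linked pair, then some edge leaving $A$ or $C$ has label $1$ or $2$ at its other end.*

*Proof.* Take an unrepresented $S$-type whose sinks and sources are $A$ and $C$, and put $k=|A|=|C|$. By (2), there are $2k-2$ ends of switch edges at each regular vertex, and $2k$ at each of $u_1$ and $u_2$.

These numbers are even. So the complementary regions of the subgraph formed by all vertices and all switch edges can be coloured black and white, with different colours on the two sides of each switch edge. Reverse the flow on all corners in black regions.

The new flow on $G_P(S)$ still has no directed disc face. The ends of the old switch edges are no longer switches. At any other edge, the adjacent corners are either all reversed or all unchanged. So the new flow has no switch edges.

Each regular vertex now has exactly two switches, namely the ends at which an edge leaves $A$ or $C$. One of these is a source and the other is a sink.

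Suppose that the lemma is false. From each regular vertex, follow the edge at its source. We never reach $u_1$ or $u_2$. Since no edge has two source ends, we obtain an embedded cycle on regular vertices. It bounds a disc $F$ containing neither $u_1$ nor $u_2$.

Each corner of $F$ runs from the end of an incoming edge to the source of an outgoing edge. If the incoming edge is emitting, then the flow points into this corner from both ends, so the corner contains a sink. Thus $N(F)\le s(F)$, contrary to Lemma 4.1(b). ∎

## 7. Proof of Theorem 2.2

Put $v=2\ell$, so that every great web has at least $v$ vertices. Suppose that $q\le4v$. Then
$$\text{there are at most $2v$ vertices of each sign.}\tag{7}$$

**Step 1.** *A rooted web $V$ cannot be disjoint from a great web $V'$ of the same sign whose trivial type is unrepresented.*

Suppose that it is. By (7), $V\cup V'$ contains all vertices of that sign. No edge joins $V$ to $V'$, since the edges leaving $V$ are mixed. So the edges leaving $V'$ are mixed too, and $V'$ is rooted. The trees given by Lemma 6.1 for $V$ and for $V'$ have no common edge.

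Take an edge at $u_1$ in a tree of $V$, and close it up by a path in a tree of $V'$. This gives a cycle in $G_P$ through $u_1$, all of whose vertices have the sign of $u_1$. The vertices of the other sign are joined by a tree disjoint from this cycle. So one of the discs bounded by the cycle contains none of them.

Choose a corner of $G_P$ at $u_1$ in that disc, with endpoints $(1,a)$ and $(1,a')$. The edges at these endpoints lead to vertices with the sign of $u_1$, so both are mixed.

The points $a$ and $a'$ are consecutive on $K$, so one of them lies in $V\cup V'$. Hence an edge leaves $V$ or $V'$ at label $1$, contrary to (2).

**Step 2.** *The set $\mathcal V$ cannot be partitioned into great webs two of which form a linked pair. In particular, there are no two disjoint linked pairs.*

In such a partition, an edge between two different webs has regular labels at both ends, by (2). This contradicts Lemma 6.4. Two disjoint linked pairs would give such a partition, because $q\le4v$.

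**Step 3.** *A rooted web $V$ cannot be disjoint from a linked pair $(A,C)$.*

Suppose that it is. By (4) and Step 1, both $A$ and $C$ have the sign opposite to that of $V$. By (7), they contain all vertices of that sign. The last assertion of Lemma 6.1 now gives an edge leaving $A$ or $C$ at label $1$, contrary to (2).

**Step 4.** *There is a dividing cycle $\Sigma$ both of whose sides have unrepresented types.*

By (F3), there is an unrepresented $\mathcal V$-type $\tau$. Following Grove, form its conjugate $\widehat\tau$ by reversing the directions of all intervals on one side of $\widehat Q$. Each face of $G_P$ lies on one side of $\widehat Q$, so $\widehat\tau$ is also unrepresented. Each point of $\mathcal V$ is a switch for exactly one of $\tau$ and $\widehat\tau$.

Take a terminal pair for each of these types that is nontrivial. If both types are nontrivial, the two pairs are disjoint. If one is trivial, the terminal pair of the other is $(\mathcal V^+,\mathcal V^-)$.

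In both cases, Step 2 shows that some terminal pair is not linked. Lemma 4.4 gives a dividing cycle in one of its members. Proposition 5.2 applies to both sides of this cycle.

**Step 5.** *The contradiction.*

We may assume that $\Sigma$ is negative. By Lemma 6.3 and Steps 2 and 3, each side of $\Sigma$ contains a rooted web, and neither contains a linked pair. By Step 1, rooted webs on different sides have opposite signs.

So one side contains a positive rooted web $V_0$, and all rooted webs in the other side $L^*$ are negative. By Lemma 6.2, the unrepresented type on $L^*$ is nontrivial.

Among all sides $L\subset L^*$ of dividing cycles that have a nontrivial unrepresented type, choose a minimal one. Let $(A_1,C_1),\dots,(A_n,C_n)$ be a reduction of its type.

Consider any dividing cycle $\Sigma'$ in $A_n$ or $C_n$, and its side $L'\subsetneq L$. By minimality, the inherited type on $L'$ is trivial. By Lemma 6.2, $L'$ contains a rooted web whose sign is opposite to that of $\Sigma'$. This web lies in $L^*$, so it is negative. Therefore
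$$\text{every dividing cycle in $A_n$ or $C_n$ is positive.}\tag{8}$$

The pair $(A_n,C_n)$ is not linked. So we may assume that $A_n$ contains a dividing cycle $\Sigma'$. Let $L'\subset L$ be its side, and let $V\subset L'$ be a negative rooted web. Inequality (5) gives
$$|A_1^+|\ \ge\ |V|\ \ge\ v .$$

The set $A_1^+\subset L$ is disjoint from $V_0$. By (7), $A_1^+\cup V_0$ is the set of all positive vertices. Consequently $A_1^+=L^+$, and $C_1$ consists of negative vertices. By (3), $n=1$. So $A_1$ is uniform, and $A_1=L^+$.

By (8), the negative set $C_1$ contains no dividing cycle. Lemma 3.1 gives $\delta(C_1)\ge p-2$, and Lemma 4.2 then gives
$$\delta(A_1)\le p-2 .$$

The $p-2$ edges leaving $V$ end at positive vertices of $L'\cup\Sigma'$, and all of these vertices lie in $L^+=A_1$. These edges therefore account for all the edges leaving $A_1$.

So no edge leaves $A_1\cup V$. This set is nonempty and does not meet $V_0$, which contradicts the connectedness of $G_Q$.

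Hence $q>4v=8\ell$. This proves Theorem 2.2, and with it Theorem A. ∎
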